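\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\title{Robust Toric Ideals in Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A toric ideal is \emph{robust} if it is minimally generated by its universal Gr\"obner basis. We classify the robust toric ideals generated in any single degree, and show that they are all determinantal. We also classify the normal robust toric ideals, in every degree and codimension, and determine which of them share their Betti numbers with all of their initial ideals. Finally, we prove that deciding robustness is $\Pi_2^p$-complete, already for $3$-uniform hypergraphs. Unless the polynomial hierarchy collapses, the known description of robust graph ideals therefore has no analogue for general toric ideals.
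\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an integer matrix with columns $a_1,\ldots,a_n$, and assume that the lattice $L=\ker_\Z A$ meets $\N^n$ only in $0$. The \emph{toric ideal} $I_A\subset S=\Bbbk[x_1,\ldots,x_n]$ is generated by the binomials $x^{u^+}-x^{u^-}$ with $u\in L$. Its circuits, universal Gr\"obner basis and Graver basis satisfy $\mathcal C_A\subset\mathcal U_A\subset\mathcal G_A$ \cite[Prop.~4.11]{Stu96}. The ideal is \emph{robust} if $\mathcal U_A$ generates it minimally, and \emph{strongly robust} if $\mathcal G_A$ does.

Boocher and Robeva \cite{BR} classified the robust toric ideals generated by quadrics, and asked for a description in higher degree. Boocher, Brown, Duff, Lyman, Murayama, Nesky and Schaefer \cite{BBD} gave one for graphs. They proved that a robust graph ideal is strongly robust, and that a failure of robustness is always witnessed by one or two circuits. Later work has concentrated on strong robustness. It has been characterized in codimension two \cite{Sul} and encoded in a simplicial complex \cite{KTV}, which has been studied for monomial curves and for configurations in general position \cite{KTV2,KTV3}.

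Here we return to the question of Boocher and Robeva. Our first result extends their theorem from quadrics to forms of any degree.

\begin{thm}\label{thm:degree}
Suppose that $I_A$ is generated by forms of a single degree $d$. Then $I_A$ is robust if and only if it is a sum of ideals in disjoint sets of variables, each of which is either principal or generated by the $2\times2$ minors of a $2\times t$ matrix of pairwise coprime nonconstant monomials.
\end{thm}

Our second result places no restriction on the degrees. A \emph{bouquet} \cite{PTV} is a maximal set of coordinates that are nonzero and proportional as functions on $L$. It is \emph{mixed} if two of these coordinates have negative ratio. We call it \emph{removable} if its connected component in the matroid of $A$ stays connected when the bouquet is deleted.

\begin{thm}\label{thm:normal}
Suppose that $S/I_A$ is normal. Then $I_A$ is robust if and only if the following two conditions hold.
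\begin{description}
\item[N1] $I_A$ arises from a unimodular toric ideal by a substitution $x_i\mapsto x_i^{m_i}$ with all $m_i\geq1$.
\item[N2] Every removable bouquet of $A$ is mixed.
\end{description}
Moreover, robustness is equivalent to strong robustness, and also to the indispensability of all circuits.
\end{thm}

In particular, Question 6.1 of \cite{BBD} has an affirmative answer for normal toric ideals. Conditions N1 and N2 can be tested in polynomial time. We also use them to show that a normal robust ideal has the same Betti numbers as all of its initial ideals exactly when it comes from a Lawrence ideal.

Our third result shows that theorems of this kind must carry some hypothesis on $A$.

\begin{thm}\label{thm:hard}
It is $\Pi_2^p$-complete to decide whether $I_A$ is robust, and also to decide whether it is strongly robust. Both statements remain true when $A$ is the incidence matrix of a $3$-uniform hypergraph.
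\end{thm}

Thus, unless the polynomial hierarchy collapses, neither robustness nor its failure admits certificates that can be checked in polynomial time. This excludes a criterion like that of \cite{BBD} as soon as edges have three vertices.

Section 2 collects background. In Section 3 we show that sublattices of rank two control the entries of all circuits, and prove Theorem \ref{thm:degree}. Theorem \ref{thm:normal} is proved in Section 4 and applied in Section 5. Section 6 contains the proof of Theorem \ref{thm:hard}, and Section 7 lists two questions.

\section{Toric Ideals and Bouquets}
We identify binomials with vectors in $L$, so that $\mathcal C_A$, $\mathcal U_A$ and $\mathcal G_A$ are closed under negation. Write $v\sqsubseteq u$ if $v^+\le u^+$ and $v^-\le u^-$. A sum of vectors is \emph{conformal} if no two summands have opposite signs in any coordinate. The Graver basis consists of the $\sqsubseteq$-minimal nonzero elements of $L$, and every element of $L$ is a conformal sum of these. A \emph{circuit} is a nonzero element of minimal support whose entries have no common factor. Every vector in $V=\ker_\R A$ is a conformal sum of positive real multiples of circuits \cite[Lem.~4.10]{Stu96}. A toric ideal is \emph{unimodular} if all its circuits have entries in $\{0,\pm1\}$.

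The \emph{fiber} of $u\in L$ is the finite set
\[
\{w\in\N^n : Aw=Au^+\}=\{u^+-v : v\in L,\ v\le u^+\}.
\]
A nonzero $u$ is \emph{indispensable} if its fiber is $\{u^+,u^-\}$. Such a vector occurs, up to sign, in every binomial generating set. For $u=v+w$, the inequality $v_i\le u_i^+$ fails exactly when $v_i>0>w_i$. This gives the following criterion.

\begin{lemma}[\cite{HS,CTV}]\label{lem:semi}
A nonzero $u\in L$ is indispensable if and only if, whenever $u=v+w$ with $v,w\in L\setminus\{0\}$, there is an index $i$ with $v_i>0>w_i$.
\end{lemma}

\begin{prop}[\cite{Tat}, {\cite[\S3]{KTV}}]\label{prop:indisp}
The ideal $I_A$ is robust if and only if every element of $\mathcal U_A$ is indispensable. It is strongly robust if and only if every element of $\mathcal G_A$ is indispensable.
\end{prop}

The support of any vector of $V$ is a union of bouquets. For distinct bouquets $\beta$ and $\gamma$, some circuit contains $\beta$ and avoids $\gamma$. By Lemma \ref{lem:semi}, if all bouquets are mixed then $I_A$ is strongly robust \cite[Cor.~4.4]{PTV}.

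For $X\subset\{1,\ldots,n\}$, let $A_X$ be the corresponding submatrix, and let $L_X\subset L$ and $V_X\subset V$ consist of the vectors supported in $X$. The circuits, universal Gr\"obner basis and Graver basis of $A_X$ are obtained by intersecting those of $A$ with $L_X$ \cite[Prop.~4.13]{Stu96}. A vector of $L_X$ that is indispensable for $A$ is indispensable for $A_X$. By a bouquet of $X$ we mean a bouquet of $A_X$.

We need one result in codimension two.

\begin{prop}[\cite{Sul}, {\cite[\S4]{KTV}}]\label{prop:two}
If $L$ has rank two and every circuit is indispensable, then every element of $\mathcal G_A$ is indispensable.
\end{prop}

\section{Robust Ideals Generated in One Degree}
Call a lattice $L_X$ of rank two \emph{thin} if its Graver basis is contained in $\{\pm g,\pm h,\pm(g+h)\}$ for some basis $g,h$. The next lemma is a form of the syzygy quadrangles of Peeva and Sturmfels \cite{PS}.

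\begin{lemma}\label{lem:quad}
If $L_X$ has rank two and is not thin, then it has Graver elements $g,h$ such that $g-h$ is a Graver element and $g+h$ is a circuit.
\end{lemma}
\begin{proof}
The coordinate hyperplanes cut the plane $V_X$ into pointed cones, and the Graver basis is the union of their Hilbert bases. In angular order it is a centrally symmetric cyclic sequence $(g_j)$ in which consecutive terms form a lattice basis.

In any such sequence with at least six terms, $g_{j-1}+g_{j+1}=c_jg_j$ for a positive integer $c_j$. If $g_j$ has maximal Euclidean length then $c_j=1$, and deleting $\pm g_j$ leaves a sequence of the same kind. So the Graver basis is built from a sequence of four terms by repeatedly inserting the sum of two neighbors together with its negative. From the stage with six terms onward, the difference of two neighbors belongs to the sequence, by induction.

Since $L_X$ is not thin, there are at least eight terms. Let $g+h$ be inserted last, between $g$ and $h$. Then $g-h$ is a Graver element. The vector $g+h$ is not interior to one of the cones, as the sum would then be conformal. Hence it is a circuit.
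\end{proof}

\begin{prop}\label{prop:thin}
Suppose that every $L_X$ of rank two is thin. Then there are positive integers $m_1,\ldots,m_n$ such that every circuit $g$ has $g_i\in\{0,\pm m_i\}$ for all $i$. Every element of $L'=L\cap\prod m_i\Z$ is a conformal sum of circuits.
\end{prop}
\begin{proof}
Put $m_i=1$ if $i$ lies in no circuit. Otherwise, intersect the affine space $\{u\in V:u_i=1\}$ with the closed orthants. The resulting cells are pointed polyhedra, and two cells that meet share a vertex. So their vertices and bounded edges form a connected graph. The vertices are positive multiples of the circuits with $g_i>0$, and each edge spans a plane $V_X$.

The $i$th coordinate vanishes on some circuit of $L_X$, that is, on one of the three vectors $g,h,g+h$ in the definition of thinness. It therefore has the same absolute value on the other two. So circuits joined by an edge have the same $i$th entry, and this defines $m_i$.

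If $u\in L'$ is nonzero and $g$ occurs in a conformal decomposition of $u$ into multiples of circuits, then $g\sqsubseteq u$. The last assertion follows by induction.
\end{proof}

Write $\|u\|=\sum|u_i|$. From $|s+t|+|s-t|=2\max(|s|,|t|)$ we obtain, for $g,h\in\Z^n$,
\begin{equation}\label{eq:norm}
\|g\|=\|h\|=\|g+h\|=\|g-h\|\quad\Longrightarrow\quad g\pm h\in2\Z^n,
\end{equation}
because the hypothesis forces $|g_i|=|h_i|$ for all $i$. The middle part of the next proof is related to Murty's classification of binary matroids whose circuits all have the same size \cite{Mur}.

\begin{proof}[Proof of Theorem \ref{thm:degree}]
If $I_A$ has the stated form, then $L$ is spanned by the exponent vectors of the given generators. All bouquets are then mixed, so $I_A$ is robust.

Conversely, let $I_A$ be robust, so that $\|u\|=2d$ for all $u\in\mathcal U_A$. If $L_X$ has rank two, its Graver basis lies in $\mathcal U_{A_X}\subset\mathcal U_A$ by Proposition \ref{prop:two}. A circuit is not divisible by $2$, so Lemma \ref{lem:quad} and \eqref{eq:norm} show that $L_X$ is thin. By Proposition \ref{prop:thin}, every norm in $L'$ is a multiple of $2d$, and the vectors of norm $2d$ in $L'$ are the circuits. Give the index $i$ the weight $m_i$.

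Let $\mathcal C_i$ be the set of circuits with positive $i$th entry. For distinct $g,h\in\mathcal C_i$ we have $0<\|g-h\|<4d$, so $g-h$ is a circuit. It follows that $g$ and $h$ agree on the intersection of their supports, and that this intersection has weight $d$. Let $f\in\mathcal C_i$ be a third circuit, and let $s\in(0,d]$ be the weight of the intersection of all three supports. The indices lying in just two given supports have total weight $d-s$, and those lying in just one given support have total weight $s$. Hence
\[
\|g+h-f\|=s+2(d-s)+3s=2d+2s,
\]
which forces $s=d$.

Thus, if $|\mathcal C_i|\ge2$, any two members of $\mathcal C_i$ meet in the same set $\beta_i$, of weight $d$. For $j\in\beta_i$ we have $\beta_j=\beta_i$. Every circuit restricts on such a set $\beta$ to $0$ or to $\pm c_\beta$, for a fixed vector $c_\beta$. If $g,h\in\mathcal C_i$ are distinct, then each index of $g$ also occurs in $h$ or in $g-h$, so $g$ has the form $\pm c_\beta\pm c_\gamma$. Moreover, if $c_\beta-c_\gamma$ and $c_\beta-c_\delta$ are distinct circuits, so is $c_\gamma-c_\delta$.

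After a choice of signs, the circuits therefore fall into families on disjoint sets of indices. Each family is a single pair $\pm g$, or has the form $\{c_p-c_q:p\ne q\}$ with $c_1,\ldots,c_t$ of disjoint supports and $t\geq3$. Applying Lemma \ref{lem:semi} to $c_p-c_q=(c_p-c_r)+(c_r-c_q)$ in both orders shows that each $c_r$ has entries of both signs. So all bouquets are mixed and $I_A$ is strongly robust. In particular, every norm in $L$ is a multiple of $2d$.

Suppose that $u\in\mathcal G_A$ is not a circuit. Choose a circuit $g$ whose nonzero entries have the same signs as those of $u$, and put $h=u-g$. Then $0<\|h\|<4d$. Since $g\not\sqsubseteq u$, the vectors $u$ and $h$ have opposite signs in some coordinate, so $\|u+h\|<4d$. Also $u+h=2u-g\neq0$. Thus $u$, $h$, $u+h$ and $u-h=g$ all have norm $2d$, and \eqref{eq:norm} gives $g\in2\Z^n$, a contradiction.

Hence $I_A$ is generated by its circuits. The family $\{c_p-c_q\}$ gives the $2\times 2$ minors of the matrix with rows $(x^{c_1^+},\ldots,x^{c_t^+})$ and $(x^{c_1^-},\ldots,x^{c_t^-})$.
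\end{proof}

\section{Characterization of Normal Robust Ideals}
In terms of the lattice, N1 says that $L\subset\prod m_i\Z$ and that every circuit has $g_i\in\{0,\pm m_i\}$. It implies $\mathcal G_A=\mathcal C_A$, and it passes to every $A_X$. We first derive N1 from normality. The first step of the proof is a known observation; see \cite{OH}.

\begin{prop}\label{prop:N1}
If $S/I_A$ is normal and every circuit is indispensable, then N1 holds.
\end{prop}
\begin{proof}
We claim that every indispensable $u$ has a squarefree term. Suppose that $u_i\ge2$ and $u_j\le-2$, and put $c=Au^+-a_i-a_j$. Then $2c=A(u^+-2e_i)+A(u^--2e_j)\in\N A$. By normality, $c=Aw$ with $w\in\N^n$. So $w+e_i+e_j$ is a third point in the fiber of $u$, which proves the claim.

Suppose that some $L_X$ of rank two is not thin, and take $g,h$ from Lemma \ref{lem:quad}. By Proposition \ref{prop:two}, $g-h$ is indispensable for $A_X$. Lemma \ref{lem:semi} gives indices with $g_i,h_i>0$ and $g_j,h_j<0$. Then the circuit $g+h$ has no squarefree term, contrary to the claim. So Proposition \ref{prop:thin} applies, and it remains to show that $L=L'$.

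By the claim, every circuit contains an index with $m_i=1$. The columns with $m_i>1$ are therefore linearly independent. Extend their indices to a column basis $B$. For $j\notin B$ we have $m_j=1$, so there is a circuit $g^{(j)}$ supported in $B\cup\{j\}$ with $j$th entry $1$. Every $u\in L$ equals $\sum_{j\notin B}u_jg^{(j)}$, which lies in $L'$.
\end{proof}

To treat N2 we need some matroid terminology; see \cite[Ch.~4]{Oxl}.

\begin{definition}
A nonempty set $X$ of indices is \emph{connected} if any two of its elements, possibly equal, lie in a circuit supported in $X$. A bouquet $\beta$ of a connected set $X$ is \emph{removable} if $X\setminus\beta$ is connected.
\end{definition}

Two connected sets that meet have connected union. The maximal connected subsets of a set $X$ are its \emph{components}, and $V_X$ is the direct sum of the corresponding subspaces. Condition N2 refers to the components of $\{1,\ldots,n\}$. The next lemma uses a standard extremal argument from the theory of minimally connected matroids.

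\begin{lemma}\label{lem:ear}
Let $X$ be connected, and let $Y$ be a connected subset or a bouquet of $X$. If a circuit $g$ is supported in $X$ but not in $Y$, then $\supp(g)\setminus Y$ contains a removable bouquet of $X$.
\end{lemma}
\begin{proof}
The set $\supp(g)\setminus Y$ is a union of bouquets of $X$. Let $\beta$ be one of them. Every element of $X\setminus\beta$ lies in a circuit avoiding $\beta$. So $X\setminus\beta$ is the union of its components, and one of them, $X_\beta$, contains $Y$.

Every circuit $h\in L_X$ containing $\beta$ meets every component $Z$ of $X\setminus\beta$. Indeed, $V_X=V_{X\setminus\beta}\oplus\R h$, so otherwise we would have $V_X=V_Z\oplus V_{X\setminus Z}$, and $X$ would not be connected.

Choose $\beta$ with $X_\beta$ maximal. If $X\setminus\beta$ has a second component $Z$, then $\supp(g)\cap Z$ contains a bouquet $\gamma$. Take a circuit $h\in L_X$ containing $\beta$ and avoiding $\gamma$. Then $X_\beta\cup\supp(h)$ is connected and avoids $\gamma$, so $X_\gamma\supsetneq X_\beta$. This is a contradiction, so $\beta$ is removable.
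\end{proof}

\begin{cor}\label{cor:span}
Let $X$ be connected with $\dim V_X\ge2$, and choose one coordinate from each removable bouquet of $X$. These coordinates span $V_X^*$ and are linearly dependent.
\end{cor}
\begin{proof}
Let $Y$ be a bouquet of $X$. It is properly contained in the support of a circuit, so it supports no circuit. By Lemma \ref{lem:ear}, every nonzero vector of $V_X$ is nonzero on a removable bouquet other than $Y$. So the chosen coordinates span even after any one of them is omitted.
\end{proof}

\begin{cor}\label{cor:face}
Assume N2. If $Y$ is connected and $v\in L$ has $\supp(v^+)\subset Y$, then $v\in L_Y$. In particular, every circuit is indispensable.
\end{cor}
\begin{proof}
By conformal decomposition we may assume that $v$ is a circuit. As $v^+\ne0$, it lies in the component containing $Y$. If $v\notin L_Y$, Lemma \ref{lem:ear} gives a removable bouquet on which all entries of $v$ are negative, contradicting N2. Now let $u$ be a circuit and take $Y=\supp(u)$. Any $v\in L$ with $v\le u^+$ is a multiple of $u$, and hence is $0$ or $u$.
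\end{proof}

For the converse we assume N1 and divide the $i$th coordinate by $m_i$. Then $L$ consists of all integer points of $V$, and circuits have entries in $\{0,\pm1\}$. By a \emph{form} on $V_Z$ we mean a coordinate function that is nonzero on $V_Z$, or its negative. Fix a form $b$. Call a form $c\neq\pm b$ \emph{doubled} if a different form has the same restriction to $\ker b$. The last part of the next lemma reflects the familiar fact that a regular matroid has no Fano minor.

\begin{lemma}\label{lem:forms}
Assume N1.
\begin{enumerate}
\item In a minimal linear relation among forms, all coefficients have the same absolute value.
\item If the restrictions of forms $c_1,\ldots,c_t$ to $\ker b$ are minimally dependent and sum to zero, then $c_1+\cdots+c_t\in\{0,b,-b\}$.
\item A family of forms that is minimally dependent on $\ker b$ has at most two doubled members.
\end{enumerate}
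\end{lemma}
\begin{proof}
Given two forms in a minimal relation, some circuit is nonzero on them and zero on the remaining forms. Evaluating the relation on this circuit proves (1). In (2) the sum is $sb$ for some $s$, and up to scaling this is the only relation among $c_1,\ldots,c_t,b$. So (1) applies if $s\ne0$.

For (3), note that $\ker b$ is again a space $V_{Z'}$. By (1), we may change signs so that the family sums to zero on $\ker b$. Suppose that three members are doubled. Exchanging some of them for their doubles produces at least four different multiples of $b$ as the sum, contradicting (2).
\end{proof}

\begin{prop}\label{prop:N2}
If N1 holds and every circuit is indispensable, then N2 holds.
\end{prop}
\begin{proof}
Suppose that $\beta$ is a removable bouquet of the component $E$ and is not mixed. Choose a minimal connected set $X\subset E\setminus\beta$ such that $X\cup\beta$ supports a circuit $g$ containing $\beta$. This is possible because $E\setminus\beta$ is connected. Let $W=V_{X\cup\beta}$ and let $b$ be a coordinate from $\beta$, so that $V_X$ is the kernel of $b$ on $W$.

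Suppose that $\dim V_X\ge2$. Let $c$ be a coordinate from a removable bouquet $P$ of $X$. Some vector of $W$ has $c=0$ and $b\ne0$. By the minimality of $X$, it does not vanish on all of $P$. So $P$ contains a coordinate that equals $\pm c$ on $V_X$ but not on $W$, and $c$ is doubled. Coordinates from distinct bouquets of $X$ are not proportional on $V_X$. Corollary \ref{cor:span} therefore yields a family of at least three doubled forms that is minimally dependent on $V_X$. This contradicts Lemma \ref{lem:forms}.

Hence $X$ is the support of a circuit $u$, and $\dim W=2$. Choose the sign of $g$ so that it is negative on $\beta$. As $g^+\ne0$, we can choose the sign of $u$ so that $u_i=g_i$ for some $i\in X$. Then $u-g$ vanishes at $i$, so it is a multiple of a circuit. Its entries on $\beta$ equal $1$, so it is a circuit. Thus $g_j\in\{0,u_j\}$ for all $j\in X$, which gives $g\le u^+$. So $u$ is not indispensable, a contradiction.
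\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
By Proposition \ref{prop:indisp}, strong robustness implies robustness, and robustness implies that all circuits are indispensable. This last condition implies N1 and N2 by Propositions \ref{prop:N1} and \ref{prop:N2}. Finally, N1 gives $\mathcal G_A=\mathcal C_A$, so N1 and N2 imply strong robustness by Corollary \ref{cor:face}.
\end{proof}

\begin{example}\label{ex:neck}
The unimodular toric ideal
\[
(x_1y_2-x_2y_1,\ x_3y_4-x_4y_3)+(zx_ix_j-y_iy_j : i\in\{1,2\},\ j\in\{3,4\})
\]
has four mixed bouquets $\{x_i,y_i\}$ and one further bouquet $\{z\}$. Deleting $z$ leaves two components, so the ideal is robust.
\end{example}

\section{Applications to Recognition and Betti Numbers}
\begin{cor}
For matrices $A$ such that $S/I_A$ is normal, robustness can be decided in polynomial time.
\end{cor}
\begin{proof}
In N1, the number $m_i$ must be the greatest common divisor of the $i$th entries of a basis of $L$, unless these all vanish. After scaling the columns of $A$ by these numbers, N1 says that the reduced row echelon form is totally unimodular. Seymour's algorithm tests this \cite[Ch.~20]{Sch}. Bouquets and components are found by linear algebra.
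\end{proof}

Following \cite{BR}, an ideal has \emph{robust Betti numbers} if each of its initial ideals has the same Betti numbers as the ideal itself. Bayer, Popescu and Sturmfels \cite[\S4]{BPS} proved this for unimodular \emph{Lawrence ideals}, the unimodular toric ideals whose lattice consists of vectors $(u,-u)$. We obtain a converse, which shows for instance that the property fails in Example \ref{ex:neck}.

\begin{thm}\label{thm:betti}
Suppose that $I_A$ is robust and $S/I_A$ is normal. Then $I_A$ has robust Betti numbers if and only if all bouquets are mixed.
\end{thm}
\begin{proof}
If all bouquets are mixed, N1 shows that $I_A$ arises from a unimodular Lawrence ideal by substituting pairwise coprime nonconstant monomials for the variables. This substitution is flat, and each initial ideal of $I_A$ comes from an initial ideal of the Lawrence ideal. So \cite{BPS} applies.

Now let $\beta$ be a bouquet that is not mixed. Choose a minimal connected set $Y$ having $\beta$ as a bouquet. Then $Y\ne\beta$, so $\dim V_Y\ge2$, and $A_Y$ satisfies N2 by Proposition \ref{prop:N2}. We rescale as in Lemma \ref{lem:forms}, let $b$ be a coordinate from $\beta$, and first determine all forms on $V_Y$.

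Let $P$ be a removable bouquet of $Y$, with coordinate $c$. Then $P\ne\beta$, and by minimality $\beta$ is not a bouquet of $Y\setminus P$. So $b$ and $c$ satisfy a linear relation with a form from a third bouquet, and $c$ is doubled. By Lemma \ref{lem:forms}(2), the doubled forms come, up to sign, in pairs $p_j,q_j$ with $p_j+q_j=b$, for $1\le j\le t$. By Lemma \ref{lem:forms}(3) and Corollary \ref{cor:span}, the forms $b,p_1,\ldots,p_t$ are a basis of $V_Y^*$.

Define $z\in V_Y$ by $b(z)=2$ and $p_j(z)=q_j(z)=1$. Let $c\ne\pm b$ be a form that is not doubled. By Lemma \ref{lem:forms}, we have $c=c_1+c_2+sb$, where $c_1,c_2$ are members of two different pairs $\{p_j,q_j\}$. Since $c_1-b$ and $c_2-b$ are also forms, the numbers $s,s+1,s+2$ all lie in $\{0,\pm1\}$. So $s=-1$ and $c(z)=0$. Thus $z$ is an integer vector with entries $0,\pm1$ outside $\beta$. Its conformal decomposition contains two circuits whose supports meet exactly in $\beta$. The union of these supports is connected and has $\beta$ as a bouquet, so it equals $Y$. Hence no such form $c$ exists.

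So $V_Y$ is defined by the equations $p_j+q_j=b$. As $\beta$ is not removable in $Y$, we have $t\geq2$. The bouquets of the $p_j$ and $q_j$ are then removable, and hence mixed. Let $P_j^\pm$ be the product of the $x_i^{m_i}$ over the indices $i\in Y$ whose coordinate is $\pm p_j$. Define $Q_j^\pm$ in the same way, and put $B=\prod_{i\in\beta}x_i^{m_i}$. The toric ideal $J$ of $Y\setminus\beta$ is generated by the $t$ binomials $P_j^+Q_j^--P_j^-Q_j^+$, which involve disjoint sets of variables. Let $a\in\N A$ be the sum of their degrees.

Take a term order that eliminates the variables outside $Y\setminus\beta$. The part of $\mathrm{in}(I_A)$ in the remaining variables is the complete intersection $\mathrm{in}(J)$. Multigraded Betti numbers of a monomial ideal in degrees supported on a subset of the variables depend only on the generators in those variables. Hence $\mathrm{Tor}_t^S(S/\mathrm{in}(I_A),\Bbbk)_a\ne0$.

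On the other hand, $\mathrm{Tor}_t^S(S/I_A,\Bbbk)_a=\widetilde H_{t-1}(\Delta;\Bbbk)$, where $\Delta$ is the simplicial complex generated by the supports of the monomials of degree $a$ \cite[Thm.~9.2]{MS}. By Corollary \ref{cor:face}, these monomials differ from $\prod P_j^-Q_j^+$ by vectors of $L_Y$, and such a vector must have $p_j\in\{0,1\}$, $q_j\in\{-1,0\}$ and $b\ge0$. For $b=0$ we obtain the $2^t$ products of one term from each generator of $J$. Their supports generate a join $\Delta'$ of $t$ pairs of disjoint simplices. The only other monomial is $B\prod P_j^+Q_j^+$. Its support is a simplex that meets $\Delta'$ in a deformation retract of $\Delta'$. So $\Delta$ is contractible, and $\mathrm{Tor}_t^S(S/I_A,\Bbbk)_a=0$.

No $A$-graded Betti number decreases on passing to an initial ideal, so the total $t$th Betti numbers differ.
\end{proof}

\section{The Complexity of Robustness}
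We reduce from the following $\Pi_2^p$-complete problem \cite{Sto,Wra}: given a formula $\varphi$ in conjunctive normal form with three literals in each clause, decide whether the sentence $\Phi=\forall\xi\,\exists\eta\,\varphi(\xi,\eta)$ is true. We first express this as a bound on a linear function over a Graver basis. Here the Graver basis of any lattice in $\Z^k$ is its set of $\sqsubseteq$-minimal nonzero elements.

\begin{lemma}\label{lem:code}
From $\Phi$ one can construct in polynomial time a lattice $\Lambda=\{y\in\Z^k:Hy\equiv0 \pmod 5\}$, a linear function $\sigma$ with coefficients in $\{1,2\}$, and an integer $N\le5k$, with the following properties.
\begin{enumerate}
\item If $\Phi$ is true, then $|\sigma(g)|\le N-1$ for every Graver element $g$ of $\Lambda$.
\item If $\Phi$ is false, then $\sigma(g)=N$ for some Graver element $g$ of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
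Add two new existential variables to each clause. The original clause is satisfied if and only if these can be chosen so that exactly three of the five literals are true.

We define a linear code over $\mathbb F_5$. It has \emph{fixed} positions $F$ and $T$, and fixed positions $\zeta,\bar\zeta$ for each variable $\zeta$. It also has two \emph{free} positions $\xi_i',\xi_i''$ for each universal variable $\xi_i$. The equations are
\begin{align}
c_\zeta+c_{\bar\zeta}&=c_F+c_T&&\text{for each variable }\zeta,\label{e1}\\
c_{\lambda_1}+\cdots+c_{\lambda_5}&=2c_F+3c_T&&\text{for each clause with literals }\lambda_1,\ldots,\lambda_5,\label{e2}\\
c_{\xi_i'}+c_{\xi_i''}&=c_{\xi_i}+2c_F+3c_T&&\text{for each universal variable }\xi_i.\label{e3}
\end{align}
Call a codeword \emph{full} if it is $1$ at all fixed positions and nonzero at all free positions. A full codeword is given by choosing each pair $(c_{\xi_i'},c_{\xi_i''})$ from $(3,3)$, $(2,4)$, $(4,2)$. It defines an assignment $\xi$, in which $\xi_i$ is false for the first choice and true otherwise.

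Say that a full codeword \emph{splits} if its restriction to some nonempty proper set $R$ of positions, extended by zero, is a codeword. We claim that this happens if and only if $\varphi(\xi,\cdot)$ is satisfiable. If $R$ gives a codeword and contains neither $F$ nor $T$, then \eqref{e1} and \eqref{e3} force $R=\emptyset$. The complement of $R$ also gives a codeword, so we may assume that $T\in R$ and $F\notin R$. Then \eqref{e1} says that the literals in $R$ form a truth assignment, and \eqref{e2} says that each clause has exactly three true literals. Equation \eqref{e3} asks for a subsum of the $i$th pair equal to $4$ if $\xi_i\in R$, and to $3$ otherwise. The subsums of $(3,3)$ are $0,1,3$, and those of $(2,4)$ are $0,1,2,4$. So \eqref{e3} can be met exactly when the assignment extends $\xi$. This proves the claim.

Let $\Lambda$ consist of the integer vectors $(y_p,y_p')_p$, with one pair for each position, such that $(y_p)_p$ reduces to a codeword and $y_p+y_p'\equiv0\pmod5$ for all $p$. Put
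\[
\sigma=\sum_{p\text{ fixed}}(y_p+2y_p')+\sum_{p\text{ free}}(y_p+y_p'),\qquad N=9\cdot\#\{\text{fixed positions}\}+5\cdot\#\{\text{free positions}\}.
\]
The Graver elements $\pm5e_j$ have $|\sigma|\le10<N$. All others have entries in $[-4,4]$. For these, a fixed position contributes at most $9$ to $\sigma$, with equality only for the pair $(1,4)$. A free position contributes at most $5$, with equality only if both entries are positive. So $\sigma\le N$, with equality exactly for the lifts of full codewords with entries in $\{1,2,3,4\}$.

A vector of $\Lambda$ lying between $0$ and such a lift has all pair sums equal to $0$ or $5$, so it is a restriction of the lift. The lift is therefore a Graver element if and only if the codeword does not split. Both assertions follow.
\end{proof}

Next we turn the bound on $\sigma$ into robustness. We may assume that $H$ has entries in $\{0,\ldots,4\}$. Let it have $\ell$ rows, and put
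\[
h_i(y)=\tfrac15(Hy)_i,\qquad M=30k^2,\qquad K=M(N-\tfrac12).
\]
Note that $|h_i(g)|\le4k$ for every Graver element $g$ of $\Lambda$. On $\Lambda\oplus\Z$, with last coordinate $b$, define
\[
\sigma_i=M\sigma+h_i,\qquad \tau_i=\sigma_i-K_ib\qquad(0\le i\le\ell),
\]
where $h_0=h_1$, $K_0=K+1$, and $K_i=K$ for $i\geq1$. Let $L$ be the image of $\Lambda\oplus\Z$ under the map whose coordinates are all of $\pm y_j$, $\pm\sigma_i$, $\pm\tau_i$, together with $b$. Then $L$ is the set of integer solutions of the equations that make paired coordinates opposite, together with
\begin{equation}\label{eq:system}
\begin{gathered}
5\sigma_i=5M\sigma(y)+(Hy)_i,\qquad \tau_i=\sigma_i-K(\tau_1-\tau_0)\qquad(1\le i\le\ell),\\
\sigma_0=\sigma_1,\qquad b+\tau_0-\tau_1=0.
\end{gathered}
\end{equation}
So $L=\ker_\Z A$ for a matrix $A$ with entries bounded by a polynomial in $k$, and $L$ has no nonzero nonnegative element. We denote elements of $L$ by pairs $(y,b)$.

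\begin{prop}\label{prop:gate}
If $\Phi$ is true, then $I_A$ is strongly robust. If $\Phi$ is false, then $I_A$ is not robust.
\end{prop}
\begin{proof}
First let $\Phi$ be false. Take $g$ from Lemma \ref{lem:code}(2), and put $u=(g,0)$. In the sublattice $b=0$ all bouquets are mixed and $u$ is a Graver element, so it is indispensable there. Hence $u\in\mathcal U_A$. But $\sigma_i(g)\ge MN-4k\ge K+1$ for all $i$, so the vector $v=(0,-1)$ satisfies $v\le u^+$. Thus $u$ is not indispensable for $A$, and $I_A$ is not robust.

Now let $\Phi$ be true, and suppose that $u=(y,b)\in\mathcal G_A$ is not indispensable. We may assume that $b\geq0$. By Lemma \ref{lem:semi}, we have $u=v+w$ with $v,w$ nonzero, where the sum is conformal in all paired coordinates. As $u\in\mathcal G_A$, it is not conformal in $b$. So $b(v)\le-1$ and $b(w)\ge b+1$.

For each $i$, the points $(\sigma_i,\tau_i)$ given by $v$ and $w$ lie in a common closed quadrant. The function $\sigma_i-\tau_i=K_ib$ takes both signs there, so it is the nonnegative or the nonpositive quadrant. In the first case $\sigma_i(y)\ge\sigma_i(w)\ge K_ib(w)$, and in the second $\sigma_i(y)\le\sigma_i(v)\le K_ib(v)$. Therefore
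\begin{equation}\label{eq:cases}
\sigma_i(y)\ge K_i(b+1)\qquad\text{or}\qquad\sigma_i(y)\le-K_i.
\end{equation}

We use this margin to decompose $u$. Put $b'=\lfloor b/2\rfloor$ and $\theta=(b'+1)/(b+2)$, so that $\frac13\le\theta\le\frac12$. Write $y=g_1+\cdots+g_s$ as a conformal sum of Graver elements of $\Lambda$. A vertex $\lambda$ of the nonempty polytope $\{\lambda\in[0,1]^s:\sum\lambda_jg_j=\theta y\}$ has at most $k$ fractional entries. Any rounding of these entries to $0$ or $1$ yields a vector $y'\in\Lambda$ with $y'\sqsubseteq y$ and
\[
|h_i(y')-\theta h_i(y)|\le4k^2<M/6\quad\text{for all }i.
\]
One rounding has $\sigma(y')\le\theta\sigma(y)$, and another has $\sigma(y')\ge\theta\sigma(y)$. Changing one entry changes $\sigma(y')$ by at most $N-1$. Hence some rounding satisfies
\[
-(1-\theta)(N-1)\le\sigma(y')-\theta\sigma(y)\le\theta(N-1).
\]
Since $K_i\geq M(N-1)+M/2$, the last two displays give
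\[
-(1-\theta)K_i<\sigma_i(y')-\theta\sigma_i(y)<\theta K_i\quad\text{for all }i.
\]
Put $u'=(y',b')$ and $u''=u-u'$. In the first case of \eqref{eq:cases}, the identity $\theta(b+2)=b'+1$ yields
\[
\sigma_i(y')>K_ib',\qquad\sigma_i(y-y')>K_i(b-b').
\]
So $\sigma_i$ and $\tau_i$ are positive on both $u'$ and $u''$. In the second case $\sigma_i(y')<0$ and $\sigma_i(y-y')<0$, so $\sigma_i$ and $\tau_i$ are negative on both. Thus $u=u'+u''$ is a conformal sum of nonzero vectors, contradicting $u\in\mathcal G_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We first check membership in $\Pi_2^p$. Graver elements and the points of their fibers have polynomial bit size, by the usual subdeterminant bounds. Failure to be indispensable is certified by a third point of the fiber. By Proposition \ref{prop:indisp}, it therefore suffices to show that the conditions $u\in\mathcal G_A$ and $u\in\mathcal U_A$ are in coNP. For $\mathcal G_A$ this is clear. A vector $u\in L$ lies in $\mathcal U_A$ if and only if its entries have no common factor and $[u^+,u^-]$ is an edge of the convex hull of its fiber \cite[Thm.~7.8]{Stu96}. Failure of the edge condition is certified by writing the midpoint as a convex combination of at most $n+2$ points of the fiber, with positive weight on a point off the segment.

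Hardness for general matrices follows from Proposition \ref{prop:gate}. That proposition is unaffected by repeating paired coordinates, and we use such repetitions to obtain a hypergraph.

Write each equation of \eqref{eq:system} as a vanishing sum, expanding integer multiples into repeated terms. List the equation containing $b$ three times. List each other equation twice, and its negative twice. Now let $x$ be one of the $y_j,\sigma_i,\tau_i$, other than $\tau_0$ and $\tau_1$. The terms $x$ and $-x$ occur equally often, and at least twice each. Give each occurrence its own variable, arrange these variables in a cycle with alternating signs, and add equations saying that neighbors sum to zero.

For $\tau_0$ and $\tau_1$, one sign occurs three more times than the other. Here use an alternating path that begins and ends with the more frequent sign, and let each end variable serve two occurrences in different equations.

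The new system has coefficients $0$ and $1$, its columns are distinct, and every variable occurs in exactly three equations. Its matrix is the incidence matrix of a $3$-uniform hypergraph of polynomial size, and its kernel is $L$ with the paired coordinates repeated.
\end{proof}

\section{Concluding Remarks}
The criterion of \cite{BBD} places robustness of graph ideals in coNP, and Theorem \ref{thm:normal} gives a polynomial algorithm when the edge ring is normal.

\begin{question}
Can robustness be decided in polynomial time for all graphs?
\end{question}

Normality entered the proof of Theorem \ref{thm:normal} only through the existence of a squarefree term in each circuit. Without it, N1 can fail even for a robust ideal, as non-unimodular Lawrence ideals show.

\begin{question}
Which robust toric ideals are Cohen--Macaulay?
\end{question}

\end{document}
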